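\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}
\title{The R-Transform for Unbounded Operators over an Arbitrary Base Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\A,E,\B)$ be a tracial W$^*$-probability space. We construct the $\R$-transform of every self-adjoint operator affiliated with $\A$, with no assumption on $\B$ or on moments. It takes values in the operators affiliated with $\B$, determines the distribution, and satisfies
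$$\R_{X+Y}=\R_X+\R_Y$$
on the entire domain of $\R_{X+Y}$ when $X$ and $Y$ are $\B$-free. Its domain contains weighted balls whose radii do not depend on the matrix size. This removes the hypothesis $\dim\B<\infty$ from a theorem of Williams. We also determine exactly when all tight families share such balls, when the upper half-plane suffices to recover the distribution, and when the trace can be dispensed with.
\end{abstract}

\section{Introduction}

Voiculescu's $\R$-transform turns free additive convolution into addition. It was constructed for bounded scalar-valued variables in \cite{V86}, for bounded operator-valued variables in \cite{V95}, and for all probability measures on the line in \cite{BV}. For variables that are both unbounded and operator-valued, the strongest result known to us is due to Williams.

\begin{theorem}\cite[Theorems 6.1 and 6.3]{W}\label{old}
Let $(\A,E,\B)$ be tracial with $\B$ finite dimensional, and consider a family of self-adjoint affiliated operators whose scalar distributions are tight. For each $n$ there is $\lambda_n>0$ such that, for $0<\lambda\le\lambda_n$, their $\R$-transforms are defined on a common ball about $i\lambda\,\mathrm{diag}(1,-1)\otimes1_n$. For $\B$-free $X$ and $Y$, one has $\R_{X+Y}=\R_X+\R_Y$ on such balls.
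\end{theorem}

Williams points out two limitations. First, the balls depend on $n$, and he leaves open whether uniform balls exist even under a second moment assumption. Second, for infinite dimensional $\B$ he exhibits a Cauchy transform $G_X$ that is nowhere locally invertible on the upper half-plane \cite[Example 7.2]{W}, and he considers a general theory unlikely. Later work on unbounded sums, such as \cite{BBL,BYZ}, uses subordination in place of a linearizing transform.

This paper removes both limitations. The obstruction disappears once the \emph{argument} of $G_X$ is allowed to be an unbounded operator affiliated with $\B$.

The first main result, Theorem \ref{sum}, holds for every $\B$. It says that $G_X$ is injective on the region where $2z-G_X(z)^{-1}$ lies in the same half-plane as $z$. Inverting it there defines $\R_X$ on a canonical domain $\D_X$, and for $\B$-free $X,Y$,
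$$\D_{X+Y}\subset\D_X\cap\D_Y,\qquad \R_{X+Y}=\R_X+\R_Y\ \text{ on }\D_{X+Y}.$$
The factor $2$ is optimal.

The second, Theorem \ref{domain}, shows that this domain is large. Given finitely many operators, there is a positive injective $c\in\B$ with the following property. For each $r<1$ and all small $\lambda$, their domains contain $\lambda cvc$ whenever $v\in M_n(\B)$ and $\|v+iJ\|<r$. Here $J$ is any diagonal matrix of signs, and the bound on $\lambda$ is independent of $n$ and $J$. In finite dimensions one can take $c=1$, which settles the question of uniform balls without any moments. By Theorem \ref{recover}, the values of $\R_X$ on these balls determine the distribution of $X$. A cancellation law for free convolution follows.

Three further results mark the limits of the theory. Williams showed with Cauchy variables that the upper half-plane need not determine the distribution \cite[Section 5]{W}; we prove that a scalar distribution admits such examples exactly when its logarithmic integral converges. Every tight family has a common weight $c$ exactly when $\B$ is atomic. Finally, either of the two hypotheses of Theorem \ref{old}, traciality and finite dimension, may be dropped, but not both.

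We build on several earlier ideas. The alternating series in Lemma \ref{series} comes from Haagerup's proof of additivity \cite{Haa}; see also Lehner \cite{Leh}. We use the subordination theorem \cite{V00,BMS}, of which unbounded versions appear in \cite[Section 3]{BBL} and \cite[Theorem 3.1]{BYZ}. The region defined by the factor $2$ is familiar from the study of convolution powers of scalar and of bounded variables \cite{BB,Bel}. Lemma \ref{reweight}, which produces $c$, is an operator algebraic relative of the reweighting theorem for leverage scores \cite[Theorem 2]{CLM}.

Section \ref{prelim} collects preliminaries. Section \ref{secsum} defines the transform and proves the addition formula. Section \ref{secdom} studies its domain, and Section \ref{secrec} recovers the distribution. Tight families are treated in Section \ref{sectight}, and spaces without a trace in Section \ref{secnotrace}.

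\section{Preliminaries}\label{prelim}

\subsection{Affiliated Operators}

Until Section \ref{secnotrace}, $\A$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $E$ is the trace preserving conditional expectation onto a unital von Neumann subalgebra $\B$. We apply $E$ entrywise to matrices and write $X$ for $1_n\otimes X$.

The affiliated operators form a complete metrizable topological $*$-algebra $\tilde\A\supset L^2(\A)$ under convergence in measure \cite{Nel}. The subalgebra $\tilde\B$ and the positive cone are closed. We use the following standard facts.

\begin{itemize}
\item[(P1)] Convergence in $L^2$ implies convergence in measure, and the converse holds for norm bounded sequences. So trace preserving conditional expectations are continuous in measure on bounded sets.
\item[(P2)] Injective elements are invertible in $\tilde\A$, and inversion is continuous in measure. (It suffices to check continuity at $1$. If $\|(x-1)p\|\le\epsilon<1$ for a projection $p$, then the range projection $q$ of $xp$ has the same trace, and $\|(x^{-1}-1)q\|\le\epsilon/(1-\epsilon)$.)
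\item[(P3)] For $b\in\tilde\B$ there are projections $e_m\uparrow1$ in $\B$ with $be_m$ and $e_mb$ bounded. Hence $E[bx]=bE[x]$ whenever $x$ and $bx$ are bounded.
\item[(P4)] For invertible $x$ we have $-\Im x^{-1}=(x^{-1})^*(\Im x)x^{-1}$. If $\Im x\ge\epsilon>0$, then $x$ is invertible and $\|x^{-1}\|\le1/\epsilon$. Every faithful conditional expectation of $x^{-1}$ then has negative injective imaginary part, and so is injective.
\end{itemize}

Put $g(t)=t/(1+t)$. On positive operators, $g(P)=1-(1+P)^{-1}$ is monotone, concave and continuous in measure. For $0\le c\le1$,
\begin{equation}\label{traceineq}
\tau(g(cPc))=\tau(g(P^{1/2}c^2P^{1/2}))\le\tau(g(P)).
\end{equation}

\subsection{The Cauchy Transform}

Let
$$\HH_n=\{z\in M_n(\tilde\B):\ \Im z\ge\epsilon\text{ for some }\epsilon>0\},\qquad \HH=\HH_1.$$
A \emph{sign matrix} is a matrix $J=\mathrm{diag}(J_1,\dots,J_n)$ with $J_k=\pm1$. For $X\in\tilde\A^{sa}$ and $z\in J\HH_n$, the Cauchy transform is
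\begin{equation}\label{sign}
G_X(z)=E[(z-X)^{-1}]=G_{J\otimes X}(Jz)\,J .
\end{equation}
On the right, $J\otimes X$ is a self-adjoint variable over $M_n(\B)$, and $Jz$ lies in its upper half-plane. By (P4), the value $w=G_X(z)$ is bounded and is invertible in $M_n(\tilde\B)$. It determines $J$, since $J_k\Im\tau(w_{kk})<0$.

The bounded elements of $J\HH_n$ form a convex open set $\Omega_J\subset M_n(\B)$ on which $G_X$ is analytic. These sets contain the domain $\Omega(\B)$ of \cite{W}.

A \emph{weight} is a positive injective element $c\in\B$. Its inverse may be unbounded. We have $c^{-1}\HH_nc^{-1}\subset\HH_n$ and
\begin{equation}\label{cov}
G_X(c^{-1}zc^{-1})=c\,G_{cXc}(z)\,c .
\end{equation}

The \emph{scalar distribution} of $X$ is its spectral measure under $\tau$. The \emph{distribution} of $X$ is the collection of all moments
\begin{equation}\label{mom}
E[(iJ_1-X)^{-1}b_1(iJ_2-X)^{-1}\cdots b_{n-1}(iJ_n-X)^{-1}],\qquad b_k\in\B .
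\end{equation}
Two operators have the same distribution exactly when there is an $E$-preserving isomorphism $W^*(\B,X)\to W^*(\B,Y)$ that fixes $\B$ and carries $X$ to $Y$; see \cite[Lemma 3.1]{W}. For $\|b_k\|<1$, the moment \eqref{mom} is the upper right entry of $G_X(iJ-N)$, where $N$ has superdiagonal $b_1,\dots,b_{n-1}$ and is otherwise zero. So it is determined by $G_X|_{\Omega_J}$.

\subsection{Freeness}

Let $\A_1,\A_2\supset\B$ be $\B$-free von Neumann subalgebras, with trace preserving expectations $E_1,E_2$. Operators affiliated with $\A_1$ and $\A_2$ respectively are called $\B$-free. Write $j'=3-j$.

Let $\K_0=\K_0^1=\K_0^2=L^2(\B)$. For $N\ge1$, let $\K_N^j$ be the closed span of the alternating products of $N$ centered elements whose first factor is in $\A_j$. The spaces $\K_0$ and $\K_N^j$, $N\ge1$, are mutually orthogonal left $\B$-modules, and $L^2(\A_j)=\K_0\oplus\K_1^j$. For centered $a\in\A_j$ and $\xi\in\K_N^{j'}$, freeness gives
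\begin{equation}\label{fock}
a\xi\in\K_{N+1}^j,\qquad \|a\xi\|_2^2=\langle E[a^*a]\xi,\xi\rangle .
\end{equation}

We need the following result, which does not require a trace.

\begin{theorem}\cite[Theorem 2.2]{BMS}\label{bms}
Let $X_1,X_2$ be bounded, self-adjoint and $\B$-free. Let $z\in\B\cap\HH$ and $w=G_{X_1+X_2}(z)$. Then there are $z_1,z_2\in\B$ with
\begin{equation}\label{subord}
\Im z_j\ge\Im z,\qquad G_{X_j}(z_j)=w,\qquad z_1+z_2=z+w^{-1}.
\end{equation}
\end{theorem}

\section{The R-Transform and the Addition Formula}\label{secsum}

In the next two lemmas, $X_j\in\tilde\A_j^{sa}$ with $\A_1,\A_2$ as above. The first is a converse to subordination.

\begin{lemma}\label{series}
Suppose that $z_1,z_2\in\HH$ satisfy $G_{X_1}(z_1)=G_{X_2}(z_2)=w$, and that $z=z_1+z_2-w^{-1}$ lies in $\HH$. Then
$$E_j[(z-X_1-X_2)^{-1}]=(z_j-X_j)^{-1},\qquad j=1,2.$$
In particular, $G_{X_1+X_2}(z)=w$.
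\end{lemma}

\begin{proof}
Put $A_j=(z_j-X_j)^{-1}$, $p_j=(A_j-w)w^{-1}$, $y_j=\Im z_j$ and $y=\Im z$. Fix $\epsilon>0$ with $y\ge\epsilon$.

By (P4), $A_j^*y_jA_j=-\Im A_j$, so $y_j^{1/2}A_j$ is bounded. By (P3) its expectation is $y_j^{1/2}w$. Thus $a_j=y_j^{1/2}(A_j-w)$ is a centered element of $\A_j$, and
$$E[a_j^*a_j]=-\Im w-w^*y_jw=w^*(\Im w^{-1}-y_j)w=w^*(y_{j'}-y)w .$$
Set $b_j=w^{-1}y_{j'}^{-1/2}$ and $\alpha_j=a_jb_j=y_j^{1/2}p_jy_{j'}^{-1/2}$. Then
$$b_j^*E[a_j^*a_j]b_j=1-t_j,\qquad t_j=y_{j'}^{-1/2}y\,y_{j'}^{-1/2}.$$
The left side is positive, so $\epsilon y_{j'}^{-1}\le t_j\le1$.

We claim that, for $\xi\in\K_N^{j'}$,
\begin{equation}\label{energy}
\alpha_j\xi\in\K_{N+1}^j,\qquad
\|\alpha_j\xi\|_2^2=\langle(1-t_j)\xi,\xi\rangle\le\|\xi\|_2^2-\epsilon\|y_{j'}^{-1/2}\xi\|_2^2 .
\end{equation}
Take $e_m\uparrow1$ with $b_je_m$ bounded. Each $\alpha_je_m$ is bounded and centered, so \eqref{fock} gives $\|\alpha_j(e_m-e_l)\xi\|_2\le\|(e_m-e_l)\xi\|_2$. Hence $\alpha_je_m\xi$ converges in $L^2$. The limit is $\alpha_j\xi$, because that is the limit in measure. Passing to the limit in \eqref{fock} proves the claim.

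Define $W_0^j=w$ and $W_{N+1}^j=p_jW_N^{j'}$, and put $\xi_N^j=y_j^{1/2}W_N^j$. Then $\xi_0^j\in\B$ and $\xi_{N+1}^j=\alpha_j\xi_N^{j'}$. By induction, $\xi_N^j$ and $W_N^j=y_j^{-1/2}\xi_N^j$ belong to $\K_N^j$, and
$$\sum_{j}\|\xi_{N+1}^j\|_2^2\le\sum_j\|\xi_N^j\|_2^2-\epsilon\sum_j\|W_N^j\|_2^2 .$$
This telescopes, so $\sum_{N,j}\|W_N^j\|_2^2<\infty$. The orthogonal series $\Sigma_j=\sum_{N\ge1}W_N^j$ therefore converge in $L^2$, hence in measure, and $\Sigma_j=p_j(w+\Sigma_{j'})$. As $1+p_j=A_jw^{-1}$, we obtain
\begin{equation}\label{M}
M:=w+\Sigma_1+\Sigma_2=A_j(1+w^{-1}\Sigma_{j'}),\qquad j=1,2 .
\end{equation}
So $(z_j-X_j)M=1+w^{-1}\Sigma_{j'}$. Add these two equations and subtract $w^{-1}M=1+w^{-1}(\Sigma_1+\Sigma_2)$. The result is $(z-X_1-X_2)M=1$. Finally, the projection of $M$ onto $L^2(\A_j)$ is $w+W_1^j=A_j$.
\end{proof}

\begin{lemma}\label{exist}
For every $z\in\HH$, with $w=G_{X_1+X_2}(z)$, there are $z_1,z_2\in\HH$ satisfying \eqref{subord}.
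\end{lemma}

\begin{proof}
Let $X_{j,k}=X_j1_{[-k,k]}(X_j)$. Truncating the real and imaginary parts of $z$ gives $z^{(k)}\in\B$ with $z^{(k)}\to z$ in measure and $\Im z^{(k)}\ge\epsilon$ for a fixed $\epsilon>0$. The resolvents $M_k=(z^{(k)}-X_{1,k}-X_{2,k})^{-1}$ are uniformly bounded and converge in measure to $M=(z-X_1-X_2)^{-1}$.

Let $z_j^{(k)}$ be given by Theorem \ref{bms}. By Lemma \ref{series},
$$z_j^{(k)}=X_{j,k}+(E_jM_k)^{-1}.$$
By (P1), (P2) and (P4), this converges in measure to $z_j=X_j+(E_jM)^{-1}$. Thus $z_j\in\tilde\B$, and all the relations \eqref{subord} pass to the limit.
\end{proof}

For $X\in\tilde\A^{sa}$, define
$$\U_X=\bigcup_{n,J}\{z\in J\HH_n:\ 2z-G_X(z)^{-1}\in J\HH_n\},\qquad \D_X=G_X(\U_X).$$

\begin{theorem}\label{sum}
Let $\B$ be arbitrary and let $X,Y\in\tilde\A^{sa}$.
\begin{enumerate}
\item $G_X$ is injective on $\U_X$. Hence the formula
$$\R_X(G_X(z))=z-G_X(z)^{-1},\qquad z\in\U_X,$$
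defines a function $\R_X:\D_X\to\bigsqcup_nM_n(\tilde\B)$.
\item If $X'$ is a $\B$-free copy of $X$, then $\D_X=\bigcup_{n,J}G_{X+X'}(J\HH_n)$.
\item If $X$ and $Y$ are $\B$-free, then $\D_{X+Y}\subset\D_X\cap\D_Y$ and
$$\R_{X+Y}(w)=\R_X(w)+\R_Y(w)\qquad\text{for all }w\in\D_{X+Y}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
A value of a Cauchy transform determines $J$, and $J\otimes X$, $J\otimes Y$ are free over $M_n(\B)$ when $X,Y$ are $\B$-free. By \eqref{sign} we may therefore assume that $n=1$ and $J=1$. We realize $X$ and $X'$ in an amalgamated free product.

We first note the following.
\begin{quote}
($*$) If $z_1,z_2\in\HH$, $G_X(z_1)=G_X(z_2)=w$ and $z_1+z_2-w^{-1}\in\HH$, then $z_1=z_2$.
\end{quote}
Indeed, apply Lemma \ref{series} to $X,X'$, first with $(z_1,z_2)$ and then with $(z_2,z_1)$. The point $z$ is the same both times, so $(z_1-X)^{-1}=(z_2-X)^{-1}$.

If $z_1,z_2\in\U_X$ have the same image $w$, then $z_1+z_2-w^{-1}$ is the average of $2z_1-w^{-1}$ and $2z_2-w^{-1}$. It lies in $\HH$, so ($*$) proves (1).

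For (2), let $w=G_X(z_1)$ with $z_1\in\U_X$. Lemma \ref{series} gives $w=G_{X+X'}(2z_1-w^{-1})$. Conversely, let $w=G_{X+X'}(z)$ with $z\in\HH$. The points $z_1,z_2$ of Lemma \ref{exist} coincide by ($*$). Thus $2z_1-w^{-1}=z\in\HH$, and $w\in\D_X$.

For (3), let $w=G_{X+Y}(z)$ with $z\in\U_{X+Y}$, and take $z_1,z_2$ from Lemma \ref{exist}. Since $\Im(2z_j-w^{-1})\ge\Im(2z-w^{-1})$, we have $z_1\in\U_X$ and $z_2\in\U_Y$. So $w\in\D_X\cap\D_Y$, and
$$\R_X(w)+\R_Y(w)=z_1+z_2-2w^{-1}=z-w^{-1}=\R_{X+Y}(w).\qedhere$$
\end{proof}

\begin{remark}\rm
The domain is maximal in two senses. For $X$ and a free copy, the addition formula reads $G_{X+X'}(w^{-1}+2\R_X(w))=w$. By (2), this cannot hold outside $\D_X$ with an argument in any $J\HH_n$. Also, (1) fails if $2$ is replaced by any $t>2$ in the definition of $\U_X$. For a scalar symmetric Bernoulli variable, $G_X(iy)^{-1}=i(y+1/y)$ takes the same value at $y$ and $1/y$, and $y+1/y<ty$ for $y$ near $1$.
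\end{remark}

\section{The Domain of the R-Transform}\label{secdom}

For $0<r<1$ and $X\in\tilde\A^{sa}$, put
$$\BB_r=\bigcup_{n,J}\{v\in M_n(\B):\|v+iJ\|<r\},\qquad \kappa(X)=\|E[g(X^2)]\|^{1/2}.$$
The set $\BB_r$ is closed under direct sums. A function on it is \emph{non-commutative} if $vS=Sv'$ implies $f(v)S=Sf(v')$ for rectangular scalar matrices $S$.

We call a weight $c$ \emph{admissible} for $X$ if $\kappa(\lambda cXc)\to0$ as $\lambda\downarrow0$. It is admissible for a family if this convergence is uniform over the family. Note that $\kappa(\lambda cXc)$ is increasing in $\lambda$.

\begin{lemma}\label{local}
If $\kappa=\kappa(X)\le(1-r)^2/16$, then $\BB_r\subset\D_X$. On $\BB_r$, the function $\R_X$ is analytic and non-commutative, and $\|\R_X\|\le3\kappa/(1-r)$.
\end{lemma}

\begin{proof}
Fix $J$ and put $\delta=(1-r)/2$, so that $\kappa\le\delta^2/4$. The operator $T=X(1+iJX)^{-1}$ is a contraction with $T^*T=TT^*=1_n\otimes g(X^2)$.

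Let $\mathcal C$ be the closed ball of radius $1-\delta$ about $-iJ$ in $M_n(\B)$. For $u=-iJ+k\in\mathcal C$ we have $1-uX=(1-kT)(1+iJX)$. Hence
$$T_u:=X(1-uX)^{-1}=T(1-kT)^{-1}=(1-Tk)^{-1}T .$$
It follows that $T_u-T_{u'}=T_{u'}(u-u')T_u$ and
\begin{equation}\label{Tu}
(u^{-1}-X)^{-1}=u+uT_uu,\qquad \|E[T_u^*T_u]\|,\ \|E[T_uT_u^*]\|\le\kappa^2/\delta^2 .
\end{equation}
By the Cauchy--Schwarz inequality for $E$,
$$\|E[T_u]\|\le\frac{\kappa}{\delta}\le\frac{\delta}{4},\qquad \|E[T_u-T_{u'}]\|\le\frac{\delta^2}{16}\|u-u'\| .$$

Let $\|v+iJ\|<r$. The equation $G_X(u^{-1})=v$ says that $u$ is a fixed point of
$$\Theta_v(u)=v-uE[T_u]u .$$
Since $\|u\|<2$ on $\mathcal C$, we have $\|\Theta_v(u)+iJ\|<r+\delta=1-\delta$, and $\Theta_v$ has Lipschitz constant at most $\delta+\delta^2/4<1$. So $\Theta_v$ has a unique fixed point $u$ in $\mathcal C$, and it lies in the interior. It is the uniform limit of the iterates starting at $v$. These are analytic non-commutative functions of $v$, so $u$ is one as well.

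Write $t=E[T_u]$. From $v=(1+ut)u$ and $\|ut\|\le1/4$ we get
$$\rho:=u^{-1}-v^{-1}=t(1+ut)^{-1},\qquad \|\rho\|\le\frac{4\kappa}{3\delta}=\frac{8\kappa}{3(1-r)}\le\frac16 .$$
If $\|x-1\|<1$, then $x^*x\le x+x^*$, and so $\Re x^{-1}\ge1/2$. Taking $x=iuJ$ and $x=ivJ$ gives $\Im(Ju^{-1})\ge1/2$ and $\Im(Jv^{-1})\ge1/2$. Hence
$$\Im\big(J(2u^{-1}-v^{-1})\big)=\Im\big(J(v^{-1}+2\rho)\big)\ge1/6 .$$
Thus $u^{-1}\in\U_X$, $v\in\D_X$ and $\R_X(v)=\rho$.
\end{proof}

In infinite dimensions $\kappa(\lambda X)$ may equal $1$ for every $\lambda>0$, for instance when $X\in\tilde\B$ is unbounded. The next lemma corrects this by a change of weight.

\begin{lemma}\label{reweight}
Let $P_1,P_2,\ldots\in\tilde\A$ be positive, with $\sigma=\sum_kk\,\tau(g(P_k))<\infty$. Then there is a weight $c\le1$ such that
$$c^2+\sum_{k\ge1}k\,E[g(cP_kc)]=1 .$$
In particular, $\|E[g(cP_kc)]\|\le1/k$ and $\tau(1-c^2)\le\sigma$.
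\end{lemma}

\begin{proof}
For $y\in\B$ with $y\ge1$, put $\Psi_k(y)=y^{1/2}g(y^{-1/2}P_ky^{-1/2})y^{1/2}$. This is a bounded positive operator. If $P_k$ is bounded below, it equals the parallel sum $(y^{-1}+P_k^{-1})^{-1}$, which increases with $y$. Replacing $P_k$ by $P_k+\epsilon$ and letting $\epsilon\downarrow0$ shows that $\Psi_k$ is increasing in general.

Define
$$y_0=1,\qquad y_{m+1}=1+\sum_{k=1}^{m}k\,E[\Psi_k(y_m)] .$$
By induction $y_{m+1}\ge y_m$. So $c_m=y_m^{-1/2}$ decreases to some $c\in\B$ with $0\le c\le1$, strongly and therefore in measure. Conjugating the recursion by $c_m$ gives
\begin{equation}\label{rec}
1\le c_my_{m+1}c_m=c_m^2+\sum_{k=1}^mk\,E[g(c_mP_kc_m)] .
\end{equation}
By (P1), each term on the right converges in $L^1$. By \eqref{traceineq}, the $k$th term of the sum has $L^1$ norm at most $k\,\tau(g(P_k))$. So the right side converges in $L^1$ to
$$Q=c^2+\sum_kk\,E[g(cP_kc)],\qquad\text{and } Q\ge1 .$$

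Let $e\in\B$ be the kernel projection of $c$. Then $g(cP_kc)e=0$ for all $k$, so $Qe=0$. As $Q\ge1$, this forces $e=0$, and $c$ is a weight. By (P2), $y_m\to c^{-2}$ in measure. The middle term of \eqref{rec} thus tends to $1$, so $Q=1$. The last assertion follows from positivity and \eqref{traceineq}.
\end{proof}

\begin{theorem}\label{domain}
Let $\B$ be arbitrary.
\begin{enumerate}
\item Given $X_1,X_2,\ldots\in\tilde\A^{sa}$ and $\eta>0$, there is a weight $c\le1$ with $\tau(1-c^2)\le\eta$ that is admissible for each $X_j$.
\item Let $X\in\tilde\A^{sa}$, let $c$ be a weight, and suppose that $0<r<1$ and $\lambda>0$ satisfy
\begin{equation}\label{small}
\kappa(\lambda cXc)\le(1-r)^2/16 .
\end{equation}
Then $\lambda c\,\BB_r\,c\subset\D_X$. The map $v\mapsto\lambda c\,\R_X(\lambda cvc)\,c$ is an analytic non-commutative function on $\BB_r$, bounded in norm by $3\kappa(\lambda cXc)/(1-r)$.
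\end{enumerate}
In particular, for $\B$-free $X,Y$ there is a weight $c$ such that, for every $r<1$ and all small $\lambda$, the identity $\R_{X+Y}=\R_X+\R_Y$ holds on $\lambda c\,\BB_r\,c$.
\end{theorem}

\begin{proof}
Choose indices $j(k)$ taking each value infinitely often. Choose $\lambda_k>0$ so small that $P_k=\lambda_k^2X_{j(k)}^2$ satisfies $k\,\tau(g(P_k))\le2^{-k}\eta$. Let $c$ be given by Lemma \ref{reweight}. Since $c\le1$, we have $(cXc)^2\le cX^2c$, and so
\begin{equation}\label{kap}
\kappa(\lambda cXc)^2\le\|E[g(\lambda^2cX^2c)]\| .
\end{equation}
Thus $\kappa(\lambda cX_{j(k)}c)^2\le1/k$ for $\lambda\le\lambda_k$. This proves (1).

For (2), absorb $\lambda^{1/2}$ into $c$. By \eqref{cov}, $c^{-1}\U_{cXc}\,c^{-1}\subset\U_X$. Hence $c\,\D_{cXc}\,c\subset\D_X$ and
\begin{equation}\label{covR}
\R_X(cvc)=c^{-1}\R_{cXc}(v)c^{-1},\qquad v\in\D_{cXc}.
\end{equation}
Now apply Lemma \ref{local} to $cXc$. For the last statement, apply (1) and (2) to $X+Y$ and use Theorem \ref{sum}.
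\end{proof}

\begin{remark}\rm
The balls exhaust all truncated Stolz angles. If $\alpha>1$, $-\Im(Jw)\ge\|w\|/\alpha$ and $\lambda=\alpha\|w\|$, then $\|w+i\lambda J\|^2\le\lambda^2(1-\alpha^{-2})$. So Theorem \ref{domain} is the operator-valued form of \cite[Corollary 5.8]{BV}, for every aperture and uniformly in $n$.

There is no conflict with \cite[Example 7.2]{W}. That example shows that the weight cannot always be chosen invertible in $\B$. When it is not, the points $c^{-1}zc^{-1}$ at which we invert $G_X$ are unbounded.
\end{remark}

\section{Recovering the Distribution}\label{secrec}

Operators in different spaces over $(\B,\tau)$ can be placed in one amalgamated free product, so the results above apply to them jointly.

\begin{theorem}\label{recover}
Suppose that $X$ and $Y$ both satisfy \eqref{small}, and that $\R_X=\R_Y$ on $\lambda c\,\BB_r\,c$. Then $X$ and $Y$ have the same distribution.
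\end{theorem}

\begin{proof}
Absorb $\lambda^{1/2}$ into $c$ and fix $J$. By \eqref{covR}, $\R_{cXc}=\R_{cYc}$ on $\BB_r$. In the proof of Lemma \ref{local} for $cXc$, let $u_0$ be the fixed point for $v=-iJ$. For $u$ near $u_0$, the point $v=G_{cXc}(u^{-1})$ lies in the ball of radius $r$ about $-iJ$, and $u$ is its fixed point. Hence
$$u^{-1}=v^{-1}+\R_{cXc}(v)=v^{-1}+\R_{cYc}(v),$$
which gives $G_{cYc}(u^{-1})=v$. So $G_{cXc}=G_{cYc}$ on a nonempty open subset of $\Omega_J$, and therefore on all of $\Omega_J$.

For $z\in\Omega_J$ and $\epsilon>0$ we have $czc+i\epsilon J\in\Omega_J$. By \eqref{cov},
$$G_X(z+i\epsilon Jc^{-2})=G_Y(z+i\epsilon Jc^{-2}).$$
As $\epsilon\downarrow0$, the resolvents stay bounded and converge in measure. Thus $G_X=G_Y$ on $\Omega_J$. Since $J$ was arbitrary, all the moments \eqref{mom} agree.
\end{proof}

\begin{corollary}
Free convolution over $\B$ is cancellative. That is, suppose that $X,Z$ are $\B$-free, that $Y,Z'$ are $\B$-free, and that $Z,Z'$ have the same distribution. If $X+Z$ and $Y+Z'$ have the same distribution, then so do $X$ and $Y$.
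\end{corollary}

\begin{proof}
The transform and its domain depend only on the distribution. So Theorem \ref{sum} gives $\R_X=\R_Y$ on $\D_{X+Z}$. Choose a weight admissible for $X$, $Y$ and $X+Z$, and apply Theorems \ref{domain} and \ref{recover}.
\end{proof}

The proof of Theorem \ref{recover} treats one $J$ at a time. In particular, the balls with $J=1_n$ determine $G_X$ on the non-commutative upper half-plane $\bigsqcup_n\Omega_{1_n}$. We now decide when this is enough, which sharpens \cite[Theorem 3.3 and Corollary 5.2]{W}.

\begin{theorem}\label{krein}
Let $\mu$ be a probability measure on $\mathbb R$ whose absolutely continuous part has density $\mu'$. The following are equivalent.
\begin{enumerate}
\item $\displaystyle\int_{\mathbb R}\frac{\log\mu'(t)}{1+t^2}\,dt=-\infty$.
\item For every $\B$, two operators with scalar distribution $\mu$ whose Cauchy transforms agree on $\bigsqcup_n\Omega_{1_n}$ have the same distribution.
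\item Statement (2) holds for $\B=M_2(\mathbb C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the algebra of polynomials in $(i-t)^{-1}$, constants included. We use the theorem of Szeg\H{o}, Kolmogorov and Krein \cite[Chapter VII]{Koo}, transferred to the line by $t\mapsto(t+i)/(t-i)$. It states that, for each $1\le p<\infty$, $\mathcal P$ is dense in $L^p(\mu)$ if and only if (1) holds.

Assume (1). By \eqref{mom}, the upper half-plane determines $E[f_1(X)b_1\cdots b_{n-1}f_n(X)]$ for $f_k\in\mathcal P$. By H\"older's inequality, the $L^1$ norm of this expression is at most $\prod\|b_k\|\prod\|f_k\|_{L^n(\mu)}$. By density it is determined for all bounded Borel $f_k$. This proves (2), and (2) implies (3).

If (1) fails, there is a nonzero $f\in L^\infty(\mu)$ with $|f|\le1$ and $\int fq\,d\mu=0$ for all $q\in\mathcal P$. Put $h(s,t)=\Re\big(f(s)\overline{f(t)}\big)$. Then $|h|\le1$. Also $h\ne0$, because
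$$\iint h(s,t)\overline{f(s)}f(t)\,d\mu(s)\,d\mu(t)=\tfrac12\Big(\|f\|_2^4+\Big|\int f^2d\mu\Big|^2\Big)>0 .$$
So $\nu_0=\mu\otimes\mu$ and $\nu_1=(1+h)\,\mu\otimes\mu$ are distinct probability measures. Both have marginals $\mu$, and they agree on $q_1(s)q_2(t)$ for $q_1,q_2\in\mathcal P$.

Let $X_j=\mathrm{diag}(s,t)$, affiliated with $M_2(L^\infty(\nu_j))$, with $E$ given by integration. The Taylor coefficients of $G_{X_j}$ at $i1_n$ involve only the integrals of such products. Hence $G_{X_0}=G_{X_1}$ on each $\Omega_{1_n}$. However,
$$E[f_1(X_j)e_{12}f_2(X_j)]=e_{12}\int f_1(s)f_2(t)\,d\nu_j ,$$
so the distributions differ and (3) fails.
\end{proof}

\section{Tight Families}\label{sectight}

A family of operators is \emph{tight} if their scalar distributions are. The uniformity in Theorem \ref{old} extends as follows.

\begin{theorem}\label{tight}
Let $\mathcal F\subset\tilde\A^{sa}$ be tight.
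\begin{enumerate}
\item For each $\eta>0$ there are weights $c_X\le1$, $X\in\mathcal F$, with $\tau(1-c_X^2)\le\eta$ and $\sup_{X\in\mathcal F}\kappa(\lambda c_XXc_X)\to0$ as $\lambda\downarrow0$.
\item If $\B$ is atomic, a single weight is admissible for $\mathcal F$. If $\B$ is finite dimensional, the weight $1$ is admissible for $\mathcal F$.
\end{enumerate}
If $\B$ is not atomic, there is a tight family in a tracial space over $\B$ whose domains $\D_X$ have no common point in $\B$. In particular, it has no admissible weight.
\end{theorem}

\begin{proof}
By tightness, $\beta(\lambda)=\sup_{X\in\mathcal F}\tau(g(\lambda^2X^2))\to0$ as $\lambda\downarrow0$. So the numbers $\lambda_k$ in the proof of Theorem \ref{domain}(1), applied to a single $X$, can be chosen independently of $X\in\mathcal F$. This proves (1).

If $\B$ is atomic, it is a direct sum of matrix algebras $e_k\B$. There are constants $C_k$ with $\|b\|\le C_k\tau(b)$ for positive $b\in e_k\B$. Let $c=\sum\gamma_ke_k$ with $0<\gamma_k\le1$. Operator concavity gives $e_kg(P)e_k\le g(e_kPe_k)$ for $P\ge0$. With \eqref{kap} and \eqref{traceineq}, this yields
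$$\kappa(\lambda cXc)^2\le\sup_kC_k\,\tau\big(g(\lambda^2\gamma_k^2e_kX^2e_k)\big)\le\sup_kC_k\,\beta(\lambda\gamma_k).$$
The right side tends to $0$ if we choose $\gamma_k$ with $C_k\beta(\gamma_k)\le1/k$. If there are finitely many summands, $\gamma_k=1$ works too.

Now suppose that $\B$ is not atomic. Tensor $\B$ with the algebra of a standard Cauchy variable $C$. For each nonzero projection $p\in\B$, let $X_p=\tau(p)^{-1}p\otimes C$. This family is tight, since
$$\tau(1_{\{|X_p|>k\}})=\tau(p)\,\mathbb P(|C|>k\tau(p))\le\frac{2}{\pi k}.$$
For $z\in\HH$, the function $\zeta\mapsto(z-\zeta p/\tau(p))^{-1}$ is bounded and analytic on the closed lower half-plane. Poisson's formula gives $G_{X_p}(z)=(z+ip/\tau(p))^{-1}$.

A common point $w$ of the domains, of sign $J=1$, would therefore satisfy $\Im w^{-1}\ge p/\tau(p)$ for every $p$. But $\B$ has a diffuse summand, and $\Im w^{-1}$ is bounded on some nonzero projection of that summand. Subprojections $p$ of small trace violate the inequality. The sign $J=-1$ is symmetric.
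\end{proof}

\section{Spaces without a Trace}\label{secnotrace}

We keep a faithful normal tracial state $\tau$ on $\B$. Now $\A$ is any von Neumann algebra with a faithful normal conditional expectation $E$ onto $\B$. The space $L^2(\A)$ and scalar distributions are defined by $\tau\circ E$. We write $D(X)$ for the domain of an operator.

\begin{theorem}
\begin{enumerate}
\item Suppose that $\dim\B<\infty$. If $X_1,X_2$ are $\B$-free self-adjoint operators affiliated with $\A$, then $X_1+X_2$ is self-adjoint on $D(X_1)\cap D(X_2)$. Theorems \ref{sum}, \ref{domain} and \ref{recover} hold with $c=1$, and this weight is admissible for every tight family.
\item For every infinite dimensional $\B$ there is such a space containing $\B$-free self-adjoint affiliated operators with $D(X_1)\cap D(X_2)=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $\tilde\B=\B$, and the norm on positive elements of $\B$ is dominated by a multiple of $\tau$. So $\kappa(\lambda X)\to0$ uniformly on tight families. The fixed point construction in Lemma \ref{local} does not use the trace.

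\emph{Self-adjointness.} Replace $X_j$ by $\lambda X_j$ with $\lambda$ small, and let $S=X_1+X_2$ on $D(X_1)\cap D(X_2)$. Apply that construction with $r=1/2$ and $w=-i$. It gives $z_j=i+\rho_j$ with $G_{X_j}(z_j)=w$, where $\rho_j\to0$ as $\lambda\downarrow0$. In the notation of Lemma \ref{series}, $\|p_j\|\le3$. By \eqref{Tu}, both $E[p_j^*p_j]$ and $E[p_jp_j^*]$ tend to $0$.

The algebra $\A_1\vee\A_2$ acts faithfully on its $L^2$ space. Let $P$ be the projection of that space onto $\bigoplus_{N\ge1}\K_N^1$. By \eqref{fock},
$$\|p_1p_2\|\le3\|p_1(1-P)\|+3\|p_2^*P\|\le3\|E[p_1^*p_1]\|^{1/2}+3\|E[p_2p_2^*]\|^{1/2}<1$$
for small $\lambda$. The series $\Sigma_j$ then converge in norm, and \eqref{M} holds in $\A$. So $M$ maps into $D(S)$, and $(i+\rho-S)M=1$ with $\rho=\rho_1+\rho_2$.

We may assume that $\|\rho\|<1/2$. Since $S$ is symmetric, $\|M\|\le2$. Then $(i-S)M=1-\rho M$ is invertible, so $i-S$ is onto. The same argument for $-X_j$ shows that $i+S$ is onto. Hence $S$ is self-adjoint, and its resolvent $M(1-\rho M)^{-1}$ lies in $\A$.

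\emph{Lemma \ref{series}.} The elements $w^{-1}$, $y_j$ and $p_j$ are now bounded, so its proof is a computation with vectors in $L^2(\A)$. It shows that the vector $(z-S)^{-1}1$ has projection $A_j$ onto $L^2(\A_j)$. This is all that Theorem \ref{sum} uses from it.

\emph{Lemma \ref{exist}.} Only the $X_j$ need to be truncated. The sums $X_{1,k}+X_{2,k}$ converge to $S$ pointwise on $D(S)$. So their resolvents at $z$ converge strongly, and their Cauchy transforms at $z$ converge to $w$. Take $z_j^{(k)}$ from Theorem \ref{bms}, fix $j$, and put $B_k=(z_j^{(k)}-X_{j,k})^{-1}$. These resolvents are uniformly bounded.

Suppose that $(z_j^{(k)})_k$ is unbounded. Along a subnet, $\|z_j^{(k)}\|\to\infty$, $z_j^{(k)}/\|z_j^{(k)}\|\to b\ne0$, and $B_k\to B$ weak$^*$, with $E[B]=w$. For $f=1_{[-N,N]}(X_j)$ and $k\ge N$, the operators $fz_j^{(k)}B_k=f+fX_jB_k$ are uniformly bounded. Therefore $fbB=0$. Letting $N\to\infty$ gives $bB=0$, and so $bw=0$. This is impossible, as $w$ is invertible.

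We may thus pass to a subsequence with $z_j^{(k)}\to z_j$ for both $j$. Then $B_k\to(z_j-X_j)^{-1}$ strongly, and \eqref{subord} follows.

The proofs of Theorems \ref{sum}, \ref{domain}(2) and \ref{recover} now apply. Since $c$ is scalar, the limit in measure in the last of these is not needed.

(2) Choose a partition of unity $(e_k)_{k\in\mathbb Z}$ by nonzero projections in $\B$. It generates a copy $\mathcal N$ of $\ell^\infty(\mathbb Z)$, which we identify with the Fourier multipliers in $B(L^2(\mathbb T))$. Both $\B$ and $B(L^2(\mathbb T))$ have faithful normal expectations onto $\mathcal N$. Their amalgamated free product $\A=\B*_{\mathcal N}B(L^2(\mathbb T))$ has a faithful normal expectation onto $\B$; see \cite{Ued}.

Let $X_1=\sum2^{|k|}e_k$ and $X_2=uX_1u$, where $u$ is multiplication by $1$ on the upper semicircle and by $-1$ on the lower one. These operators are $\B$-free because $X_1$ is affiliated with $\B$. In $L^2(\mathbb T)$, the elements of $D(X_1)$ are real analytic. If $f$ and $uf$ are both real analytic, then $f=0$. So the two domains meet trivially in $L^2(\mathbb T)$. Every normal representation of $B(L^2(\mathbb T))$ is a multiple of the identity representation, so they also meet trivially in any normal representation of $\A$.
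\end{proof}

\end{document}
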